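\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\title[Cohomology of the variational differential]{Cohomology of the Complex of
  Variational Derivatives. Lagrangians of Arbitrary Order and Supermanifold Forms.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\d}{{\,\,}{\bar{\smash{\!\!d}}}}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\p}{\partial}
\newcommand{\ph}{\varphi}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\Tot}{\mathrm{Tot}}

\begin{document}
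\maketitle

{\bf 1. The main theorem.}
Fix a supermanifold $M=M^{n|m}$ with underlying manifold $M_0$. By Batchelor's
theorem we may take $M=\Pi N$, where $N\to M_0$ is a vector bundle of rank $m$.
All cohomology has real coefficients. Let $X^{r|s}$ be the space of infinite jets
at the origin of paths $\R^{r|s}\to M$. It has coordinates $x^A_I$ and total
derivatives $D_F$ along the times $t^F$; we put $\dot x^A_F=D_Fx^A$.
The Lagrangians, i.e.\ the smooth functions of finite order on $X^{r|s}$, form a
space $\Phi^{r|s}$. Voronov~\cite{source} proved that the operator
$$
 \d:\Phi^{r|s}\to\Phi^{r+1|s},\qquad \d L=\dot x^A_{r+1}\,\frac{\delta L}{\delta x^A},
$$
has square zero. We compute the cohomology of this complex for all $M$, $r$, $s$
(Theorem~\ref{main}). Then we turn to the $r|s$-forms of Voronov and Zorich, the
Lagrangians for which $\d$ was first introduced. We describe all these forms
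(Theorems~\ref{model} and~\ref{modules}) and compute their cohomology, the
de~Rham cohomology of a supermanifold (Theorem~\ref{forms}).

Let $\Div=\sum_FD_F\Phi^{r|s}$ be the space of divergences. For $r\ge1$ denote by
$h|_0\in\Phi^{r-1|s}$ the restriction of $h\in\Phi^{r|s}$ to the paths independent
of the last even time $t^r$, and put
$$
 \Div_0=\Bigl\{\sum\nolimits_F D_Fh^F:\ h^r|_0=0\Bigr\}.
$$
For $r=0$ put $\Div_0=\Div$. Let $\Lambda^p=\Lambda^p(\R^{r|s})$ be the space of
homogeneous polynomials of degree $p$ in variables $e_F$ of parity $\tilde F+1$.

\begin{theorem}\label{main}
For all $r,s\ge0$ the cohomology of $\d$ at the term $\Phi^{r|s}$ is isomorphic to
$$
 \Div_0\ \oplus\ \bigoplus_{p=0}^n H^p(M_0)\otimes\Lambda^p(\R^{r|s}).
$$
Elements of $\Div_0$ represent themselves, and
$[\alpha]\otimes e_{F_1}\dots e_{F_p}$ is represented, up to sign and modulo
divergences, by $\alpha(\dot x_{F_1},\dots,\dot x_{F_p})$.
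\end{theorem}

\begin{proof}
Let $\Omega^p$ be the space of differential $p$-forms of finite order on $X^{r|s}$.
The Lie derivatives along the $D_F$ make it a module over the free
supercommutative algebra $\R[D]$. A \emph{source form} is a $1$-form with local
expression $dx^Af_A$.

\begin{lemma}\label{free}
The module $\Omega^1$ is freely generated by the space of source forms. The module
$\Omega^p$ is projective for every $p\ge1$.
\end{lemma}
\begin{proof}
Consider the module of tensor fields $\Omega^1\otimes\Omega^{p-1}$. The element
$D_I(dx^A\otimes\beta)$ equals $\pm dx^A_I\otimes\beta$ plus terms whose first factor
has lower order. By induction on this order, every element has a unique finite
expansion $\sum_ID_I(dx^A\otimes\beta_A^I)$. Uniqueness makes the expansion global, so
the module is free. Antisymmetrization exhibits $\Omega^p$ as a direct summand.
\end{proof}

Call the term with $I=\varnothing$ the \emph{source part} of a $1$-form. By the first
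variation formula, the source part of $dL$ is $dx^A\,\delta L/\delta x^A$. Hence
\begin{equation}\label{null}
 \d L=0\iff dL\in\sum\nolimits_FD_F\Omega^1 .
\end{equation}
In particular, $\Div\subset\Ker\d$. We first show that
\begin{equation}\label{split}
 \Div=\Img\d\oplus\Div_0 .
\end{equation}
We may assume $r\ge1$. Given $L\in\Phi^{r|s}$, rescale $t^r$ by $\lambda$ and
differentiate at $\lambda=0$. The result is linear in the $x^A_{rI}$ with $r\notin I$.
Replacing $x^A_{rI}$ by $dx^A_I$ gives a $1$-form on $X^{r-1|s}$; let $\rho(L)$ be its
source part. Then $\rho(D_Fh)=0$ for $F\ne r$, and $\rho(D_rh)$ is the source part of
$d(h|_0)$. Also $\rho(\dot x^A_rf_A)=dx^Af_A$ for any source form $dx^Af_A$ on $X^{r-1|s}$.
So $\rho$ vanishes on $\Div_0$ and is injective on $\Img\d$, and the sum
in~\eqref{split} is direct. For $K\in\Phi^{r-1|s}$, the expansion of $dK$ from
Lemma~\ref{free} gives
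$$
 D_rK-\d K\in\sum\nolimits_{F\ne r}D_F\Phi^{r|s}.
$$
Together with $D_rh=D_r(h-h|_0)+D_r(h|_0)$, this proves~\eqref{split}.

It remains to find $\Ker\d/\Div$. Let $\iota_F$ be the contraction with $D_F$. On the
spaces $\Omega^p\otimes\Lambda^q$ consider the operators
$$
 \iota=\sum\iota_F\frac{\p}{\p e_F},\qquad
 \kappa=[d,\iota]=\sum\,[d,\iota_F]\frac{\p}{\p e_F}.
$$
Since the $D_F$ supercommute, $[\iota,\kappa]=0$, and therefore
$d+\kappa=e^{-\iota}\,d\,e^{\iota}$. Let $\Tot$ be the complex with terms
$\Tot^k=\prod_{p-q=k}\Omega^p\otimes\Lambda^q$ and differential $d+\kappa$. For $s>0$
these products may be infinite. The operator $\kappa$ is the Koszul differential of
the $\R[D]$-module $\Omega^p$. By Lemma~\ref{free}, it is exact at
$\Omega^p\otimes\Lambda^q$ when $p,q\ge1$.

A cocycle in $\Tot^0$ is a sequence $a_p\in\Omega^p\otimes\Lambda^p$ with
$da_p+\kappa a_{p+1}=0$. By~\eqref{null}, $a_1$ exists for a given $a_0$ exactly when
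$\d a_0=0$. Then all further $a_{p+1}$ exist, because $\kappa\,da_p=dd\,a_{p-1}=0$.
Next, $a_0\in\Div$ means that $a_0=\kappa b_0$. In this case exactness lets us solve
$a_p-db_{p-1}=\kappa b_p$ successively, so the cocycle is a coboundary. Thus
$\Ker\d/\Div=H^0(\Tot)$.

We claim that the cochain map
$$
 e^{-\iota}:\ (\Omega(M_0)\otimes\Lambda,\,d)\longrightarrow\Tot
$$
is a quasi-isomorphism. A homotopy of maps $M\to M$ induces a homotopy on the jet
space compatible with the $D_F$. Its de~Rham homotopy operator anticommutes with
$\kappa$ and acts on $\Tot$ componentwise. So if the components of $M_0$ are
contractible, we may replace $M$ by a discrete set, for which the claim is obvious.
In general, $M_0$ is covered by $n+1$ open sets which, with all their intersections,
have contractible components. (Triangulate $M_0$, subdivide barycentrically, and take
the unions of the open stars of the barycentres of simplices of equal dimension.)
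The Mayer--Vietoris sequence and the five lemma prove the claim. In degree zero it
gives $\Ker\d/\Div=\bigoplus_pH^p(M_0)\otimes\Lambda^p$, with the stated representatives.
\end{proof}

If $r\ge1$ and $\dim M\ne0|0$, the space $\Div_0$ is infinite-dimensional, since it
contains $D_r^kf$ for all $k\ge2$ and $f\in C^\infty(M)$. So the Poincar\'e lemma fails
for $\d$, and $\Div_0$ is exactly the defect.

Khudaverdian and Voronov~\cite{kv} related $\d$ to the variational bicomplex.
Lemma~\ref{free} is a version of the standard exactness property of that
bicomplex~\cite{tak,vin}. For $s=m=0$ the quotient $\Ker\d/\Div$ is known from the
translation invariant Euler--Lagrange complex~\cite{tul,and}. What
Theorem~\ref{main} adds is the splitting~\eqref{split} and the odd variables.

\medskip
{\bf 2. Supermanifold forms and the Weyl algebra.}
In Sections 2--4 we assume $0<s<m$. The extreme values of $s$ give the differential
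and the integral forms, which are well understood~\cite{git}. Write
$$
 x=(y^a,\xi^\mu),\qquad dx=(\theta^a,u^\mu),\qquad dt=(\tau^i,v^\alpha),
$$
where $y,u,v$ are even and $\xi,\theta,\tau$ are odd. Let $w=(\dot x^\mu_\alpha)$ be the
odd-odd block of the matrix $\dot x$, and let $V$ be the manifold of real
$s\times m$ matrices of rank $s$. An \emph{$r|s$-form}~\cite{git,dual} is a Lagrangian
$L(x,\dot x)$, defined for all $w\in V$, such that
\begin{gather}
 L(x,h\dot x)=\Ber h\cdot(\sgn\det h_{11})^{\varepsilon}\,L(x,\dot x),
   \qquad h\in GL(r|s),\label{cov}\\
 \frac{\p^2L}{\p\dot x^A_F\,\p\dot x^B_G}
 +(-1)^{\tilde F\tilde G+\tilde B(\tilde F+\tilde G)}
 \frac{\p^2L}{\p\dot x^A_G\,\p\dot x^B_F}=0.\label{fund}
\end{gather}
Here $h_{11}$ is the odd-odd block. The form is of the \emph{first kind} if
$\varepsilon=0$ and of the \emph{second kind} if $\varepsilon=1$. The forms of each kind
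make up a complex under $\d$.

A \emph{pseudoform} will mean a function
$\omega(x,dx)=\sum\theta^J\xi^K\omega_{JK}(y,u)$ whose coefficients are Schwartz
functions of $u$, depending smoothly on $y$. Its Baranov--Schwarz transform
(see~\cite{git,dual})
$$
 T\omega=\int\omega(x,dt\cdot\dot x)\,D(dt)
$$
is an $r|s$-form of the second kind. We take the Berezin integral to be left linear,
with $\int\tau^1\dots\tau^rD\tau=1$. One has $\d\,T\omega=\pm T\,d\omega$, with a sign
depending only on $r$ and the parity of $\omega$. Indeed, $T\,d\omega$ has the shape
$\dot x^A_{r+1}f_A$. As $d$ commutes with pull-back to a path, it equals
$\pm D_{r+1}T\omega$ plus total derivatives in the other times. Now apply $\rho$.

Let $W=\bigoplus W_j$ be the algebra of differential operators in $u$ with polynomial
coefficients, where $\deg u^\mu=1$ and $\p_\mu=\p/\p u^\mu$ has degree $-1$. The group
$GL(m)$ acts on functions by $g^*\ph(u)=\ph(ug)$ and on $W$ by $P^g=(g^*)^{-1}Pg^*$. A
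\emph{module} will be a graded $W$-module $\cM=\bigoplus_{k\in\mathbb Z}\cM_k$ with
Fr\'echet components and a compatible smooth action of $GL(m)$, whose Lie algebra
acts by the operators $u^\mu\p_\nu$.

To a module we attach a complex $C(\cM)$. In a chart, an element of $C^r(\cM)$ is a sum
$f=\sum\theta^J\xi^Kf_{JK}(y)$ with smooth $\cM_{r-|J|}$-valued coefficients. The
differential, and the rule for a change $y'=y'(y)$, $\xi'=\xi g(y)$, are
\begin{gather}
 d=\theta^a\frac{\p}{\p y^a}+u^\mu\frac{\p}{\p\xi^\mu},\label{diff}\\
 f=\exp\bigl(-(\xi\,dg\,g^{-1})^\mu\p_\mu\bigr)\sum(dy')^J(\xi g)^K\,g^*f'_{JK}(y').\label{glue}
\end{gather}
For functions of $u$ these are the de~Rham differential and the substitution rule.
Their consistency amounts to identities in $W$, so it holds for every module. Smooth
functions of $y$ with values in Fr\'echet spaces preserve exact sequences. By a
partition of unity, the functor $C$ does so too.

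Put $\chi(h)=(\det h)^{-1}(\sgn\det h)^\varepsilon$. For $w\in V$ let $\ell_w\subset W$ be
spanned by the constant vector fields tangent to the plane $\{vw\}$ and by the linear
functions vanishing on it. Define $\cS_k$ as the space of linear maps
$f:W_{-k}\to C^\infty(V)$ such that
\begin{enumerate}
\item[(i)] $f(P)(hw)=\chi(h)\,f(P)(w)$ for $h\in GL(s)$;
\item[(ii)] $f(P)(w)=0$ if $P\in\ell_wW$;
\item[(iii)] $w^\mu_\alpha\,\p f(P)/\p w^\nu_\alpha=f(u^\mu\p_\nu P)$.
\end{enumerate}
The formulas $(Qf)(P)=f(PQ)$ and $(g^*f)(P)(w)=f(P^g)(wg)$ make $\cS=\bigoplus\cS_k$
a module. For a Schwartz function $\ph$ put
$$
 R\ph\,(P)(w)=\int_{\R^s}(P\ph)(vw)\,dv .
$$
Then $R\ph$ satisfies (ii) and (iii), and also (i) if $\varepsilon=1$.

\begin{theorem}\label{model}
For either kind and all $r\ge0$, the space of $r|s$-forms on $M$ is isomorphic to
$C^r(\cS)$. The isomorphism takes $\d$ to $\pm d$, with a sign depending only on degree
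and parity. For the second kind it takes $T\omega$ to $\sum\theta^J\xi^KR\omega_{JK}$.
\end{theorem}

\begin{proof}
The following lemma allows us to check local identities on the transforms $T\omega$ only.

\begin{lemma}\label{jets}
Let $f\in\cS_k$, of either kind, and let $w\in V$. Any finite collection of values and
derivatives at $w$ of the functions $f(P)$ coincides with the same collection for
$R\ph$, for a suitable Schwartz function $\ph$.
\end{lemma}
\begin{proof}
The vector fields in (iii) span the tangent spaces of $V$, so it suffices to match
finitely many values $f(P)(w)$. Choose coordinates $(u',u'')$ in which the plane of $w$
is $u''=0$. Then $W=\ell_wW+\R[u',\p'']$. By (ii), we need only consider monomials $P$ in
$u',\p''$. For these, the functionals $\ph\mapsto\int(P\ph)(u',0)\,du'$ are linearly
independent.
\end{proof}

Suppose first that $L$ does not depend on $x$. Introduce variables $p_A=\p/\p(dx^A)$,
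so that $p_\mu=\p_\mu$. Assign to $\p/\p\dot x^A_F$ the \emph{symbol}
$(-1)^{\tilde F+1}p_A\,dt^F$; this is how it acts under the integral sign in $T\omega$.
Equations~\eqref{fund} allow us to permute the indices $F$ in a multiple derivative of
$L$, with the same signs as in its symbol. They also kill any derivative whose symbol
has a repeated odd factor. So a derivative of $L$ depends only on its symbol $z$, and
we denote it by $zL$.

Every entry of $\dot x$ outside the block $w$ contributes an odd factor $\tau^i$ or $p_a$
to the symbol. Hence $L$ is a polynomial in these entries. It is therefore determined
by its derivatives on the set where they vanish, which we identify with $V$.
By~\eqref{cov}, $L$ is linear in each even row of $\dot x$. So the only derivatives that
can be nonzero on $V$ are
$$
 L_J(b,a)=\bigl(\tau^1\dots\tau^r\,b(v)\,a(\p)\,p_J\,L\bigr)\big|_V,\qquad
 \deg a-\deg b=r-|J|.
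$$
Here $p_J$ is the product of the $p_a$ with indices in $J$, ordered so that
$p_J\theta^J=1$. These functions satisfy
\begin{gather*}
 L_J(b(vh),a)(hw)=\chi(h)\,L_J(b,a)(w),\\
 L_J(\p b/\p v^\alpha,a)+w^\mu_\alpha L_J(b,\p_\mu a)=0,\\
 \p L_J(b,a)/\p w^\nu_\alpha=L_J(v^\alpha b,\p_\nu a).
\end{gather*}
The first identity is obtained by differentiating~\eqref{cov} for $h\in GL(s)$, and the
third is the definition. For the second, write $\tau^1\dots\tau^rb\,a\,p_J=z\,dt^G$, taking
$a$, $b$ to be monomials. Apply $z$ to the equation
$\dot x^A_\alpha\,\p L/\p\dot x^A_G=-\delta^G_\alpha L$, which follows from~\eqref{cov}. On $V$
this gives $\bigl((\p/\p v^\alpha+w^\mu_\alpha p_\mu)(z\,dt^G)\bigr)L=0$, as required. Now set
\begin{equation}\label{coef}
 f_J\bigl(c(u)\,a(\p)\bigr)(w)=L_J\bigl(c(vw),a\bigr)(w).
\end{equation}
The three identities give (i), (ii), (iii) respectively, so $f_J\in\cS_{r-|J|}$. Every
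polynomial $b(v)$ equals $c(vw)$ for some $c$, so the $f_J$ determine $L$. For
$L=T(\sum\theta^J\ph_J)$ we get $f_J=R\ph_J$.

Conversely, let $f_J\in\cS_{r-|J|}$ be given. By (ii), formula~\eqref{coef} defines smooth
functions $L_J(b,a)$. Let $L$ be the polynomial in the entries outside $w$, linear in the
even rows, whose derivatives in these entries on $V$ are the corresponding $L_J(b,a)$. By
Lemma~\ref{jets}, at each point of $V$ it agrees to any prescribed order with some
$T\omega$. Hence $L$ satisfies \eqref{fund}, \eqref{coef} and the infinitesimal version
of~\eqref{cov}. Covariance under the reflection of an even row follows from linearity,
and under that of an odd row from~(i). So $L$ is a form.

For a general form, write $L=\sum\xi^KL_K(y,\dot x)$ in a chart and apply the above to each
$L_K$. It remains to check that $\d$ and the changes of charts are given by
\eqref{diff}, up to sign, and by \eqref{glue}. Each of these assertions is a collection of
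linear relations among finitely many derivatives of the functions $f_{JK}(P)$ at one
point $(y,w)$. The relations hold for all $T\omega$. By Lemma~\ref{jets}, applied to the
Taylor coefficients in $y$, they hold for all forms of either kind.
\end{proof}

An action of exterior multiplications and contractions on forms, with the canonical
commutation relations, was constructed by Voronov~\cite{cartan}. The module $\cS$ is a
concrete version of that idea.

\medskip
{\bf 3. The Radon transform and the description of all forms.}
Put $E=u^\mu\p_\mu$. Let $\cA_k$ be the space of Schwartz functions on $\R^m$ with
$\ph(-u)=(-1)^k\ph(u)$. Let $\cF_k$ be the space of smooth functions on $\R^m\setminus0$
with $\ph(\lambda u)=\lambda^{k-1}\ph(u)$ for all $\lambda\ne0$, and let $\cP_k\subset\cF_k$ consist
of the polynomials. The direct sums $\cA$, $\cF$, $\cP$ are modules. The operators
$E+s-k$ on the spaces $\cA_k$ make up an injective endomorphism $B$ of the module $\cA$.

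\begin{theorem}\label{modules}
For the second kind, $R$ induces an isomorphism $\cA/B\cA\cong\cS$. For the first kind:
\begin{enumerate}
\item[(a)] If $2\le s\le m-2$, then $\cS=0$. Thus all $r|s$-forms vanish.
\item[(b)] If $s=1$, then $\cS=\cF/\cP$ for $m\ge3$, and $\cS=(\cF+\cP\arg u)/\cP$ for $m=2$.
\item[(c)] If $s=m-1\ge2$, then $\cS_k=\cF_{-k}/\cP_{-k}$, formed from functions of a column
vector $\zeta$. Here $u^\mu$ acts as $\p/\p\zeta_\mu$, $\p_\mu$ acts as $-\zeta_\mu$, and
$g^*\ph(\zeta)=(\det g)^{-1}\ph(g^{-1}\zeta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
All maps below are continuous, so bijections are isomorphisms of Fr\'echet spaces. By
the proof of Theorem~\ref{model} with $n=r=0$, the map $f\mapsto f(1)$ identifies $\cS_0$
with the space of smooth functions on $V$ such that
\begin{equation}\label{john}
 f(hw)=\chi(h)f(w),\qquad
 \frac{\p^2f}{\p w^\mu_\alpha\p w^\nu_\beta}=\frac{\p^2f}{\p w^\nu_\alpha\p w^\mu_\beta}.
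\end{equation}
To reach the other degrees, put $Q_\mu=\p_\mu$, $k'=k-1$ if $k>0$, and $Q_\mu=u^\mu$,
$k'=k+1$ if $k<0$. Since $W_{-k}=\sum W_{-k'}Q_\mu$, we have
\begin{equation}\label{inj}
 f\in\cS_k,\quad Q_\mu f=0\ \text{ for all }\mu\quad\Longrightarrow\quad f=0.
\end{equation}

\begin{lemma}\label{comp}
Let $\gamma:\cM\to\cS$ be a homomorphism, bijective in degree $0$. Suppose that for each
$k\ne0$
\begin{enumerate}
\item[(A)] no nonzero element of $\cM_k$ is killed by all $Q_\mu$;
\item[(B)] either $\gamma$ is onto in degree $k$, or any $\psi_\mu\in\cM_{k'}$ with
$Q_\mu\psi_\nu=Q_\nu\psi_\mu$ have the form $\psi_\mu=Q_\mu\ph$.
\end{enumerate}
Then $\gamma$ is bijective.
\end{lemma}
\begin{proof}
Injectivity follows from (A) by induction on $|k|$. For surjectivity, let $f\in\cS_k$. By
induction, $Q_\mu f=\gamma\psi_\mu$, and by injectivity $Q_\mu\psi_\nu=Q_\nu\psi_\mu$. If
$\psi_\mu=Q_\mu\ph$, then $f=\gamma\ph$ by~\eqref{inj}.
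\end{proof}

\emph{The second kind.} For $P\in W_{-k}$ we have $P(E+s-k)=(E+s)P$. The image of $E+s$
has zero integral over every $s$-plane. So $R$ is defined on $\cM=\cA/B\cA$.

We use the classical range theorem for the projective Radon transform~\cite{ggg,grin}:
\emph{for $0<s<m$, integration of $\psi(vw)$ over the sphere $|v|=1$ maps the smooth even
functions $\psi$ on $\R^m\setminus0$, positively homogeneous of degree $-s$, bijectively onto
the solutions of~\eqref{john} with $\chi=|\det|^{-1}$.}
The map $\ph\mapsto\int_0^\infty\lambda^{s-1}\ph(\lambda u)\,d\lambda$ takes $\cA_0$ onto this space
of functions $\psi$. If $\ph$ is in its kernel, then
$$
 \ph_1(u)=\int_0^1\lambda^{s-1}\ph(\lambda u)\,d\lambda=-\int_1^\infty\lambda^{s-1}\ph(\lambda u)\,d\lambda
 \qquad(u\ne0)
$$
extends to an element of $\cA_0$, and $(E+s)\ph_1=\ph$. Hence $R:\cM_0\to\cS_0$ is bijective.

Conditions (A) and (B) hold if the Koszul complexes of $\cM$ for the families $(u^\mu)$ and
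$(\p_\mu)$ have $H^0=H^1=0$. On the Schwartz space of $\R^m$, each of the operators $u^m$,
$\p_m$ is injective, and its cokernel is the Schwartz space of $\R^{m-1}$. So the Koszul
complexes of the Schwartz space have only $H^m=\R$, detected by $\ph(0)$ and by $\int\ph$
respectively. The long exact sequence now gives $H^j(\cM)=0$ for $j\le m-2$, and
$H^{m-1}(\cM)$ is the kernel of $B$ on $H^m(\cA)$. This suffices for $m\ge3$. If $m=2$, then
$s=1$. The space $H^2(\cA)$ comes from the $\cA_k$ with even $k$, where $B$ acts on it by the
nonzero number $1-k$ or $-1-k$. So Lemma~\ref{comp} applies in all cases.

\emph{Case} (a). By~\eqref{inj} it is enough to show that a solution of~\eqref{john} with
$\chi=\det^{-1}$ vanishes at a given point $w$. Fix the rows $w_3,\dots,w_s$. Let the first
two rows vary in a four-dimensional subspace which contains their initial values and
meets the span of the other rows trivially. This reduces us to $s=2$, $m=4$.

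Now $|w_1\wedge w_2|\,f$ is a function on the Grassmannian $S^2\times S^2$ of oriented planes.
It is odd under reversal of orientation, i.e.\ under the antipodal map of both factors.
Let $Y_{\mu\nu}$ be the rotation fields of $\R^4$. We have
$$
 Y_{12}Y_{34}-Y_{13}Y_{24}+Y_{14}Y_{23}
 =\frac12\sum\epsilon_{\mu\nu\kappa\lambda}\,w^\mu_\alpha w^\kappa_\beta\,
   \frac{\p^2}{\p w^\nu_\alpha\p w^\lambda_\beta}.
$$
This operator kills $f$ by~\eqref{john} and commutes with multiplication by
$|w_1\wedge w_2|$. It is the difference of the Casimir operators of the two factors of
$\mathfrak{so}(4)$, that is, of the Laplacians of the two spheres. So our function expands in
products of two spherical harmonics of equal degree. These products are even, whence $f=0$.

\emph{Case} (b). Here $V=\R^m\setminus0$. Let $\cM$ be the module in the statement, and put
$(\gamma\ph)(P)=P\ph$. An operator $P\in W_{-k}$ kills $\cP_k$, so $\gamma$ is well defined and
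$P\ph$ does not contain $\arg u$. Conditions (i) and (iii) are clear, and (ii) follows from
Euler's identity in homogeneity zero. In degree $0$ the map is bijective. Condition (A)
is clear for $k<0$. For $k>0$ it holds because a function with polynomial derivatives on a
connected domain is a polynomial.

Let us check (B). If $k\ge2$, the form $\psi=\psi_\mu du^\mu$ has a polynomial differential.
After subtracting a polynomial form it is closed, and then $\psi=d(u^\mu\psi_\mu)/(k-1)$.
If $k\le-2$, take $\ph=\sum u^\mu\psi_\mu/|u|^2$.

In degrees $\pm1$ we show that $\gamma$ is onto. Given $f$, put $\psi_\mu=f(Q_\mu)$.
By~\eqref{inj}, it suffices to find $\ph$ with $Q_\mu\ph=\psi_\mu$. For $k=-1$, condition (ii)
gives $u^\mu\psi_\nu=u^\nu\psi_\mu$, and the preceding formula for $\ph$ applies. For $k=1$, the
form $\psi_\mu du^\mu$ is closed by (iii), and it descends to $\R P^{m-1}$ by (i) and (ii).
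There it is exact if $m\ge3$, and exact up to a multiple of $d\arg u$ if $m=2$.

\emph{Case} (c). Define $\zeta(w)$ by $u\,\zeta(w)=\det(u,w_1,\dots,w_{m-1})$. The functions on
$V$ satisfying (i) are exactly the functions of $\zeta(w)$ homogeneous of degree $-1$. The
substitution $u^\mu\mapsto\p/\p\zeta_\mu$, $\p_\mu\mapsto-\zeta_\mu$ is an isomorphism of Weyl
algebras. It reverses degrees and takes $\ell_w$ to the space $\ell_{\zeta(w)}$ attached to the
line through $\zeta(w)$. Further, $\zeta(wg)=\det g\cdot g^{-1}\zeta(w)$. This gives the stated action
of $g$, and shows that the field in (iii) acts as $-\zeta_\nu\,\p/\p\zeta_\mu-\delta^\mu_\nu$, which
is the image of $u^\mu\p_\nu$. So (i)--(iii) turn into the same conditions for $s=1$ on the
dual space, and (c) follows from (b).
\end{proof}

The individual spaces $\cS_k$ consist of solutions of generalized massless field equations.
Real Radon transforms for such equations were studied by D'Agnolo and
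Marastoni~\cite{dm}, and Theorem~\ref{modules}, read degree by degree, overlaps with their
subject. Ekanayaka and Shemyakova~\cite{es} realized the $1|1$-forms at a point as closed
forms on a projective superspace; compare the step $k=1$ of case (b).

\medskip
{\bf 4. Application to the de Rham cohomology of supermanifolds.}
Voronov and Zorich~\cite{vz,git} constructed a spectral sequence for the cohomology of
$r|s$-forms, starting from the cohomology of the ``point'' $\R^{0|m}$, and bounded the latter
from below. The complete calculation is recorded as open in~\cite[\S1]{dual}. I know of no
later solution.

In~\cite{dual,cartan} the complex of forms is extended to all $r\in\mathbb Z$ by \emph{stable
forms}, which for $r\ge0$ are naturally isomorphic to forms. Denote the cohomology of the
stable complexes of the two kinds by $H^{r|s}_{\rm I}(M)$ and $H^{r|s}_{\rm II}(M)$. For $r\ge1$
this is the cohomology of forms as defined in Section~2, and by Theorem~\ref{model} it
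equals $H^r(C(\cS))$.

The same equality holds for $r\le0$. Stable forms are represented by functions of
coordinates and momenta that transform as volume forms. On $M\times\R^l$, take those which
are invariant under translations of $\R^l$ and are multiplied by $\lambda^l$ under its dilations.
They are precisely the ones independent of the new coordinates and momenta. So they make
up the stable complex of $M$, shifted by $l$. In the complex $C(\cS)$ of $M\times\R^l$ the same
conditions single out $\theta^{n+1}\dots\theta^{n+l}$ times the complex $C(\cS)$ of $M$. Thus the
two complexes of $M$ agree, up to signs, in degrees $\ge-l$ for every $l$.

Let $\PP N$ be the projectivization of $N$, and $\mathfrak o$ the orientation sheaf of $N$.

\begin{theorem}\label{forms}
Let $0<s<m$ and $r\in\mathbb Z$. Then
$$
 H^{r|s}_{\rm II}(M)\cong
 \begin{cases}
  H^{r-s}(M_0)\oplus H^{r-s+1}(M_0), & s\text{ even},\\
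  0, & s\text{ odd},
 \end{cases}
$$
$$
 H^{r|s}_{\rm I}(M)\cong
 \begin{cases}
  H^r(\PP N), & s=1,\ m=2,\\
  H^r(M_0), & s=1,\ m\ge3,\\
  0, & 2\le s\le m-2,\\
  H^r(M_0), & s=m-1,\ m\text{ odd},\\
  H^r(\PP N)\oplus H^{r-s+1}(M_0;\mathfrak o), & s=m-1,\ m\ge4\text{ even}.
 \end{cases}
$$
For $r\ge0$, every $r|s$-form of the second kind equals $T\omega$ for a pseudoform with
$\omega(x,-dx)=(-1)^r\omega(x,dx)$. This pseudoform is unique modulo the image of the operator
$dx^A\,\p/\p(dx^A)+s-r$.
\end{theorem}

\begin{proof}
\emph{The second kind.} Theorem~\ref{modules} gives an exact sequence
$$
 0\to C(\cA)\xrightarrow{\,B\,}C(\cA)\to C(\cS)\to0 .
$$
Here $C^r(\cA)$ is the space of pseudoforms with $\omega(x,-dx)=(-1)^r\omega(x,dx)$, and $B$ acts
on it as $dx^A\,\p/\p(dx^A)+s-r$. This proves the last two assertions.

Filter $C(\cA)$ by the degree in $\theta$. The filtration is finite, and the associated graded
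differential is the Koszul differential $u^\mu\p/\p\xi^\mu$. As we saw, its cohomology is
given by evaluation at $\xi=u=0$. So restriction to $M_0$ is an isomorphism
$$
 H^r(C(\cA))\cong\bigoplus_{p\equiv r\ (\mathrm{mod}\ 2)}H^p(M_0).
$$
On the summand $H^p(M_0)$ the operator $B$ is multiplication by $p+s-r$. For odd $s$ it is
thus invertible. For even $s$, its cokernel in degree $r$ is $H^{r-s}(M_0)$, and its kernel in
degree $r+1$ is $H^{r-s+1}(M_0)$. The long exact sequence gives the result.

\emph{The first kind, $s=1$.} We use the device familiar from equivariant localization.
With a partition of unity on $M_0$, glue the local forms $\sum\xi^\mu d\xi^\mu$ into a form
$\beta$. Then $d\beta$ is a positive definite quadratic form in $u$ plus nilpotent terms. Hence
$\sigma=\beta/d\beta\in C^0(\cF)$ is defined, and $d\sigma=1$. Multiplication by $\sigma$ contracts the
complex $C(\cF)$. The space $C^{r+1}(\cP)$ consists of the ordinary differential $r$-forms on
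$M$, whose cohomology is that of $M_0$. So the map $\alpha\mapsto\alpha\sigma$ is a quasi-isomorphism
from $\Omega(M_0)$ to $C(\cF/\cP)$. This settles the case $m\ge3$.

For $m=2$ choose a metric and an orthogonal connection in $N$. In an orthonormal frame put
$z=\xi^1+i\xi^2$ and $\nabla z=dz+i\eta z$, where $\eta$ is the connection form. We may take
$\sigma=\operatorname{Re}(z/\nabla z)$, since again $d\sigma=1$. Put
$\vartheta=\operatorname{Im}\log\nabla z$. A rotation of the frame adds a function of $y$ to
$\vartheta$, and a reflection changes its sign. So $\vartheta$ is a global $\mathfrak o$-valued element of
$C^1(\cS)$. Moreover,
$$
 d\vartheta=d\eta\cdot\sigma-\eta\equiv d\eta\cdot\sigma\pmod{C(\cP)} .
$$
Thus $\Omega(M_0)\,\sigma\oplus\Omega(M_0;\mathfrak o)\,\vartheta$ is a subcomplex of $C(\cS)$. The quotient of
$C(\cS)$ by $C(\cF/\cP)$ is $\Omega(M;\mathfrak o)\,\vartheta$, so by the five lemma this subcomplex has the
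same cohomology as $C(\cS)$. It is isomorphic to the complex of rotation invariant forms on
the circle bundle $\PP N$, with $\sigma$ corresponding to $1$ and $\vartheta$ to the angular form.

\emph{The first kind, $s\ge2$.} For $s\le m-2$ the complex is zero. For $s=m-1$ use
Theorem~\ref{modules}(c) and the odd Fourier transform
$$
 \frac{\p}{\p\xi^{\mu_1}}\dots\frac{\p}{\p\xi^{\mu_j}}(\xi^1\dots\xi^m)\
 \longmapsto\ d\zeta_{\mu_1}\dots d\zeta_{\mu_j}.
$$
It takes $\p/\p\xi^\mu$ to $d\zeta_\mu$ and $\xi^\mu$ to $\p/\p(d\zeta_\mu)$. So~\eqref{diff} becomes the
de~Rham differential in $y,\zeta$. In~\eqref{glue}, the factor $\det g$ coming from
$\xi^1\dots\xi^m$ cancels $(\det g)^{-1}$, and the exponential becomes the shift
$d\zeta\mapsto d\zeta-dg\,g^{-1}\zeta$. So~\eqref{glue} becomes the pull-back under $\zeta'=g^{-1}\zeta$.

Consequently, $C^r(\cS)$ is the sum over $p$ of the spaces of $p$-forms of weight $p-r-1$ on
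$N^*\setminus0$, modulo the forms polynomial along the fibres. The weight refers to the action of
$\R\setminus0$ by dilations. By Cartan's formula for the Euler field, the part of nonzero weight is
acyclic. Identify $N^*$ with $N$ by a metric. The part of weight zero, in degree $r$, is
$$
 \Omega^{r+1}(\PP N)/\Omega^{r+1}(M_0)\ \oplus\ \Omega^r(\PP N)\,d\log|\zeta| .
$$
For odd $m$ the fibre $\R P^{m-1}$ has the cohomology of a point. Then the first summand is
acyclic, and $H^r(\PP N)=H^r(M_0)$. For even $m$ the fibre has the cohomology of $S^{m-1}$.
Then integration over the fibre identifies the cohomology of the first summand with
$H^{r+1-s}(M_0;\mathfrak o)$.
\end{proof}

In particular, the point cohomology of the second kind is $\R$ for even $s$ and $r=s-1,s$,
and is zero otherwise. By the Gysin sequence, for a given $m$ the groups in
Theorem~\ref{forms} depend on $N$ only through its orientation sheaf and its Euler class. The
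Euler class does matter: for $M_0=S^2$ and $m=2$, the group $H^{1|1}_{\rm I}(M)$ is $\R$ if $N$ is
trivial and is zero if $N=TS^2$.

\medskip
{\bf 5. Application to the inverse problem.}
Let $r,s\ge0$ be arbitrary again. It was observed in~\cite{source} that
$\d(\dot x^A_{r+1}f_A)=0$ is necessary for $f_A$ to be the variational derivatives of a Lagrangian
in $\Phi^{r|s}$. Theorem~\ref{main} gives the full obstruction to the converse.

\begin{theorem}
The source forms $dx^Af_A$ on $X^{r|s}$ with $\d(\dot x^A_{r+1}f_A)=0$, taken modulo those with
$f_A=\delta L/\delta x^A$, form a space isomorphic to
$$
 \bigoplus_{p\ge0}H^{p+1}(M_0)\otimes\Lambda^p(\R^{r|s}).
$$
\end{theorem}
\begin{proof}
Let $Z\subset\Phi^{r+1|s}$ be the space of such cocycles $\dot x^A_{r+1}f_A$. It contains $\Img\d$.
The map $\rho$ is injective on $Z$ and zero on $\Div_0$, so $Z\cap\Div=\Img\d$ by~\eqref{split}.
Hence $Z/\Img\d$ embeds in $\bigoplus_pH^p(M_0)\otimes\Lambda^p(\R^{r+1|s})$. Elements of $Z$ have
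weight one under dilations of $t^{r+1}$, so the image lies in the part linear in $e_{r+1}$.
Conversely, the representatives of that part given in Theorem~\ref{main} belong to $Z$.
\end{proof}

For $s=0$ the condition is therefore always sufficient exactly when $H^p(M_0)=0$ for
$1\le p\le r+1$, in agreement with the even theory~\cite{tul,and}. As soon as there is one odd
time, the cohomology of $M_0$ in every positive degree obstructs.

One question suggested by~\cite{source} is not treated here: the cohomology of the
subcomplexes in which both $L$ and $\d L$ have order at most $k$, with no covariance imposed.

\begin{thebibliography}{99}
\bibitem{source} Th.~Voronov, \emph{Complex generated by variational derivatives. Lagrangian
formalism of infinite order and a generalized Stokes' formula}, Russian Math. Surveys
\textbf{51}:6 (1996), 1229--1230; arXiv:dg-ga/9711013.
\bibitem{kv} H.~Khudaverdian, Th.~Voronov, \emph{On complexes related with calculus of
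variations}, J. Geom. Phys. \textbf{44} (2002); arXiv:math/0105223.
\bibitem{tak} F.~Takens, \emph{A global version of the inverse problem of the calculus of
variations}, J. Differential Geom. \textbf{14} (1979), 543--562.
\bibitem{vin} A.~M.~Vinogradov, \emph{The $\mathcal C$-spectral sequence, Lagrangian formalism,
and conservation laws. I, II}, J. Math. Anal. Appl. \textbf{100} (1984), 1--129.
\bibitem{tul} W.~M.~Tulczyjew, \emph{Cohomology of the Lagrange complex}, Ann. Scuola Norm.
Sup. Pisa Cl. Sci. (4) \textbf{14} (1987), 217--227.
\bibitem{and} I.~M.~Anderson, \emph{The variational bicomplex}, manuscript, Utah State
University, 1989.
\bibitem{git} Th.~Voronov, \emph{Geometric integration theory on supermanifolds}, Soviet Sci.
Rev. C Math. Phys. \textbf{9} (1992), 1--138.
\bibitem{dual} Th.~Voronov, \emph{Supermanifold forms and integration. A dual theory},
arXiv:dg-ga/9603009.
\bibitem{cartan} Th.~Voronov, \emph{Dual forms on supermanifolds and Cartan calculus}, Comm.
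Math. Phys. \textbf{228} (2002), 1--16; arXiv:math/9912192.
\bibitem{ggg} I.~M.~Gelfand, S.~G.~Gindikin, M.~I.~Graev, \emph{Integral geometry in affine and
projective spaces}, J. Soviet Math. \textbf{18} (1982), 39--167.
\bibitem{grin} E.~L.~Grinberg, \emph{On images of Radon transforms}, Duke Math. J. \textbf{52}
(1985), 939--972.
\bibitem{dm} A.~D'Agnolo, C.~Marastoni, \emph{Real forms of the Radon--Penrose transform},
Publ. RIMS Kyoto Univ. \textbf{36} (2000), 337--383.
\bibitem{es} M.~Ekanayaka, E.~Shemyakova, \emph{Berezinian expansion and super exterior
powers}, arXiv:2506.16549.
\bibitem{vz} Th.~Voronov, A.~V.~Zorich, \emph{Cohomology of supermanifolds, and integral
geometry}, Soviet Math. Dokl. \textbf{37} (1988), 96--101.
\end{thebibliography}

\end{document}
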